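\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dens}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Erd\H{o}s's density problem for arbitrary sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B05, 11B25, 11N35}
\keywords{logarithmic density, Davenport--Erd\H{o}s theorem, sieves, switching lemma}

\begin{abstract}
Erd\H{o}s asked whether the integers left by an arbitrary sieve have a
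logarithmic density. We show that this fails even if the total density of the
classes and the number of prime factors of the moduli grow arbitrarily slowly,
while a natural density exists if either quantity is bounded. For one class per
modulus, we obtain a natural density if $n_i/(i\log i\log\log\log i)\to\infty$,
and for all moduli if a class modulo $n$ acts only from $n^{C\log\log n}$ on.
The unrestricted case of one class per modulus remains open.
\end{abstract}

\maketitle

\section{Introduction}
By a {\em sieve} we mean a family $R=(R_n)_{n\geq1}$ of sets
$R_n\subset\Z/n\Z$. The numbers $n$ with $R_n\neq\emptyset$ are its
{\em moduli}, and the set of its {\em survivors} is
\[
S(R):=\{m\in\N:\ m\bmod n\notin R_n\text{ for all }n\leq m\}.
\]
In 1961, Erd\H{o}s \cite[Point (26)]{Er61} asked whether the logarithmic density
\begin{equation}\label{logd}
\lim_{x\to\infty}\frac1{\log x}\sum_{m\leq x,\ m\in S(R)}\frac1m
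\end{equation}
always exists. This is Problem~486 in \cite{Bl}. The case of one class
$a_i\bmod n_i$ for each of the moduli $n_1<n_2<\ldots$ is Problem~25. See
\cite{Ar} for the role of the question in dynamics.

We begin with finite sieves. For each $X$, the set
\[
K_X:=\{m\in\Z:\ m\bmod n\in R_n\text{ for some }n\leq X\}
\]
is periodic, so it has a natural density $\dens(K_X)$. It contains only finitely
many survivors. Hence the upper density of $S(R)$ is at most
\[
\delta(R):=1-\lim_{X\to\infty}\dens(K_X),
\]
and only a lower bound is in question.

Next, suppose that
\begin{equation}\label{conv}
\sum_n\frac{|R_n|}{n}<\infty.
\end{equation}
A class modulo $n$ has at most $x/n$ elements in $[n,x]$. So $S(R)$ is
approximated in density by periodic sets, and it has natural density
$\delta(R)$. The same holds for pairwise coprime moduli, because then
$\delta(R)=0$ unless \eqref{conv} holds. We know of no other positive results in
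the literature which allow {\bf arbitrary} residues.

Much more is known when all the residues are zero. The natural density need not
exist (Besicovitch \cite{Be}), but \eqref{logd} does (Davenport and Erd\H{o}s
\cite{DE}). The natural density exists if $n_i\gg i\log i$ (Erd\H{o}s
\cite{Er48}), and also if the moduli have a bounded number of prime factors
(Erd\H{o}s, Hall and Tenenbaum \cite{EHT}). For unrestricted sets $R_n$, a
counterexample to \eqref{logd} was announced by Wang \cite{Wa}.\footnote{We
describe \cite{Wa} from memory. None of its statements is used below.} There,
each class serves to remove an integer of the size of its modulus, so the series
in \eqref{conv} diverges rapidly.

Our first two results determine which growth conditions on this series, and on
the number $\Omega(n)$ of prime factors of the moduli (counted with
multiplicity), guarantee a density. We also allow classes to act with a delay.
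For a function $t$ with $t(n)\geq n$, put
\[
S_t(R):=\{m\in\N:\ m\bmod n\notin R_n\text{ for all }n\text{ with }t(n)\leq m\}.
\]
Then $S(R)\subset S_t(R)$, and the upper density of $S_t(R)$ is still at most
$\delta(R)$. The following theorems are proved in Section~\ref{s:A} and
Section~\ref{s:B}.

\begin{thma}
Let $\vep>0$ and let $\psi\geq1$ be a non-decreasing function tending to
infinity. There is a sieve $R$ such that
\[
\sum_{n\leq x}\frac{|R_n|}{n}\leq\psi(x)\ \text{ for all }x,\qquad
\Omega(n)\leq\psi(n)\ \text{ for all moduli }n,
\]
and $S(R)$ has lower logarithmic density $0$ and upper logarithmic density at
least $1-\vep$. The same is true of $S_t(R)$ whenever
$n\leq t(n)\leq n^{1+1/\psi(n)}$.
\end{thma}

\begin{thmb}
If $\Omega$ is bounded on the moduli of a sieve $R$, then $S(R)$ has natural
density $\delta(R)$.
\end{thmb}

Thus neither \eqref{conv} nor the hypothesis of Theorem~B can be relaxed to a
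growth condition, even if both relaxed conditions are imposed together.

Our third result concerns sieves with one class per modulus. It also shows that
{\bf every} sieve has a density after an explicit delay.

\begin{thmc}
\begin{enumerate}[{\rm(i)}]
\item If $R$ has one class for each of the moduli $n_1<n_2<\ldots$ and
\[
\frac{n_i}{i\log i\,\log\log\log i}\to\infty,
\]
then $S(R)$ has natural density $\delta(R)$.
\item If $R$ has one class per modulus and $t(n)\geq n^{33000\log\log n}$ for
large $n$, then $S_t(R)$ has natural density $\delta(R)$.
\item If $R$ is any sieve and $t(n)\geq n^{800\log n}$ for large $n$, then
$S_t(R)$ has natural density $\delta(R)$.
\end{enumerate}
\end{thmc}

Part (i) extends the theorem of \cite{Er48} to arbitrary residues, with the loss
of a triple logarithm. All three parts follow from an analogue of the
fundamental lemma of sieve theory which needs no multiplicative structure. It is
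proved in Section~\ref{s:C}.

\begin{thmd}
Let $X\geq3$, $M\geq1$ and $|R_n|\leq M$ for $n\leq X$. For every set $I$ of
$X^u$ consecutive integers,
\[
\Big|\frac{|I\cap K_X|}{|I|}-\dens(K_X)\Big|\ll M^3(\log X)^{128}e^{-u/252},
\]
with an absolute implied constant.
\end{thmd}

For comparison, the period of $K_X$ can be $e^{(1+o(1))X}$. Theorem~D is an
arithmetic counterpart of Bazzi's theorem \cite{Ba} on Boolean formulas, and the
majorant and minorant in its proof are Razborov's \cite{Ra09}. The additional
ingredients are a spectral estimate in terms of the orders of characters
(Lemma~\ref{l:tail}) and its version on residue classes (Lemma~\ref{l:cond}).
The latter replaces a power of the number of classes by a power of $M\log X$.
The weighted switching lemma that we need is proved in Appendix~\ref{app}.

We stress that Problem~25 is {\bf not} settled here in full. What is left of it
is described in Remark~\ref{r:left}.

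Throughout, $\E f$ is the mean value of a periodic function $f$ on $\Z$, and
$\|f\|_1$, $\|f\|_2$ are the corresponding norms. We write $\tau(n)$ for the
number of divisors of $n$ and $v_p(n)$ for the exponent of a prime $p$ in $n$.

\section{Thin sieves without a logarithmic density (proof of Theorem~A)}
\label{s:A}

We use the following standard consequence of the fundamental lemma of sieve
theory, see \cite[Theorem~2.5]{HR}. It is obtained by sifting the progression by
the primes below a small fixed power of $F$.

\begin{Th}\label{t:ap}
There are absolute constants $A$ and $F_0$ such that, whenever $(b,Q)=1$ and
$F\geq\max(Q^2,F_0)$, some integer $f\in[F,2F]$ satisfies
$f\equiv b\pmod Q$ and $\Omega(f)\leq A$.
\end{Th}

The next proposition is one stage of the construction. Indexing moduli by
subsets of a set of primes, and the count of subsets in the proof of (b), follow
the idea of \cite{Wa}. The new point is the congruence \eqref{cong}. It lets one
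class remove a progression of polynomial length, so that a bounded number of
moduli suffices.

\begin{Prop}\label{p:stage}
For every $\vep>0$ there is $k$ such that, for all large $Z$ and with
$N:=Z^{4k^2}$, there is a finite sieve $R$ with the following properties:
\begin{enumerate}[{\rm(a)}]
\item its moduli $n$ lie in $[Z,2N]$ and satisfy $\Omega(n)\leq k+A$, and
$\sum_n|R_n|/n\leq32k^2$;
\item the union $K$ of its classes satisfies $\dens(K)\leq\vep$;
\item the sum of $1/m$, over those $m\leq N$ which lie in one of its classes of
modulus at most $2mZ^{-1/4}$, is at least $(1-\vep)\log N$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $k$ be large, put $w:=\lceil k^{2/3}\rceil$, and let $Z$ be large in terms
of $k$. Choose distinct primes $q_1,\ldots,q_k\in[Z,2Z]$. Put
$Q:=q_1\cdots q_k$ and $q_J:=\prod_{i\in J}q_i$ for $J\subset\{1,\ldots,k\}$.
Define the $Q$-periodic map
\[
\sigma(m):=\{i:\ \text{the least non-negative residue of $m$ modulo $q_i$ is}
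<q_i/2\}.
\]
With respect to $\dens$, the events $i\in\sigma(m)$ are independent and have
probabilities $\frac12+\frac1{2q_i}$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\dens\big(\{m:\ \big||\sigma(m)|-k/2\big|>w\}\big)\leq k^{-1/3}.
\end{equation}

Put $T_j:=Z^{j/4}$. Consider all pairs $(j,J)$ with $j\in\N$,
$16k\leq j<16k^2$ and $|J|\geq k/2-w$. For each of them
$T_j/q_J\geq Z^{4k}/Q\geq Q^2$. Theorem~\ref{t:ap} therefore gives an integer
$f\geq Q^2$, coprime to $Q$ and with $\Omega(f)\leq A$, such that
$n=n_{j,J}:=q_Jf$ lies in $[T_j,2T_j]$ and
\begin{equation}\label{cong}
n\equiv0\pmod{q_i}\ \text{ for }i\in J,\qquad
n\equiv1\pmod{q_i}\ \text{ for }i\notin J.
\end{equation}
The sieve consists of all the classes
\begin{equation}\label{classes}
r+n_{j,J}\Z,\quad\text{where }0\leq r<n_{j,J}\text{ and }\sigma(r)=J.
\end{equation}
As $n_{j,J}\geq Q$, the pair $(j,J)$ contributes at most
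$2\,\dens(\{m:\sigma(m)=J\})$ to $\sum_n|R_n|/n$. Summing over $J$ and $j$
gives (a).

To prove (b), fix a class $b+Q\Z$ with $|\sigma(b)|\leq k/2+w$, and a pair
$(j,J)$ with modulus $n=q_Jf$. Since $(f,Q)=1$, the residue modulo $n$ of an
element of $b+Q\Z$ is equidistributed over the $f$ numbers $0\leq r<n$ with
$r\equiv b\pmod{q_J}$. None of them has $\sigma(r)=J$ unless
$J\subset\sigma(b)$. They form a progression with difference $q_J$ and at least
$Q$ terms. So, if $J\subset\sigma(b)$, the proportion of them with
$\sigma(r)=J$ is at most $2\cdot2^{-(k-|J|)}\leq2^{1-k/2+w}$. At most
$(k+1)^{2w}$ sets $J\subset\sigma(b)$ have $|J|\geq k/2-w$. Together with
\eqref{cheb}, this yields
\[
\dens(K)\leq k^{-1/3}+16k^2(k+1)^{2w}2^{1-k/2+w},
\]
which is less than $\vep$ for large $k$.

To prove (c), let $W$ be the set of $m$ such that $|\sigma(m)|\geq k/2-w$ and
$\sigma(m-h)=\sigma(m)$ for all integers $0\leq h\leq Z^{1/2}$. It is
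$Q$-periodic and
\[
\dens(W)\geq1-k^{-1/3}-O(kZ^{-1/2}).
\]
Let $m\in W\cap[Z^{5k},N]$. Choose $j$ with $16k\leq j<16k^2$ and
$T_{j+1}\leq m\leq T_{j+2}$. Put $J:=\sigma(m)$ and $n:=n_{j,J}$, and write
$m=r+hn$ with $0\leq r<n$. Then $h\leq T_{j+2}/T_j=Z^{1/2}$. By \eqref{cong},
\[
r\equiv m\pmod{q_i}\ \text{ for }i\in J,\qquad
r\equiv m-h\pmod{q_i}\ \text{ for }i\notin J.
\]
Hence $\sigma(r)=J$, so $m$ lies in one of the classes \eqref{classes}, of
modulus $n\leq2T_j\leq2mZ^{-1/4}$. Finally, as $Q\leq Z^{5k}$,
\[
\sum_{m\in W\cap[Z^{5k},N]}\frac1m=\dens(W)\Big(1-\frac5{4k}\Big)\log N+O(1),
\]
and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For $s\geq1$, let $k_s$ be given by Proposition~\ref{p:stage} for $\vep2^{-s}$.
We choose $Z_1,Z_2,\ldots$ successively. They determine numbers $N_s$, finite
sieves, and the unions $K^{(s)}$ of their classes. We take $Z_s$ so large that
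the proposition applies, $Z_s^{3/20}\geq4$, $Z_s>2N_{s-1}$ if $s>1$, and
\begin{gather}
\psi(Z_s)\geq A+40(k_1^2+\ldots+k_s^2),\label{z1}\\
\sum_{1\leq m<Z_s,\ m\in K^{(1)}\cup\ldots\cup K^{(s-1)}}\frac1m
\leq\vep\log Z_s.\label{z2}
\end{gather}
Condition \eqref{z2} can be met because the union is a periodic set of density
less than $\vep$. Let $R$ be the union of all these sieves. The two bounds in
terms of $\psi$ follow from (a) and \eqref{z1}.

No class of stage $s$ or later acts below $Z_s$. By \eqref{z2}, the upper
logarithmic density of $S_t(R)$ is at least $1-\vep$.

If $n$ is a modulus of stage $s$, then
$n^{1/\psi(n)}\leq(2N_s)^{1/(40k_s^2)}\leq2Z_s^{1/10}$. Hence
$n\leq2mZ_s^{-1/4}$ implies $t(n)\leq4mZ_s^{-3/20}\leq m$. By (c),
\[
\sum_{m\leq N_s,\ m\in S_t(R)}\frac1m\leq\vep2^{-s}\log N_s+1,
\]
so the lower logarithmic density is $0$.
\end{proof}

\section{Moduli with boundedly many prime factors (proof of Theorem~B)}
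\label{s:B}

Fix $k$. The {\em rank} of a residue class modulo $n$ is $\Omega(n)$; in
particular, $\Z$ has rank $0$. A class of rank at most $k$ is contained in at
most $2^k$ classes. If classes $C,C'$ with moduli $n,n'$ intersect, then they
lie in a common class modulo $(n,n')$, and
\begin{equation}\label{gcd}
\frac{\dens(C\cap C')}{\dens(C)\,\dens(C')}=(n,n').
\end{equation}

The following lemma rests on a sunflower argument in the spirit of \cite{Ro}.
What matters is that $\lambda$ does not depend on $U$.

\begin{Lemma}\label{l:min}
For every $\beta>0$ there is $\lambda=\lambda(\beta,k)>0$ with the following
property. Let $U\subset\Z$ be periodic, and let $\mathcal F$ be a finite family
of classes $C$ of rank at most $k$ with $\dens(U\cap C)\leq\lambda\dens(C)$.
Then $\dens(U\cap\bigcup\mathcal F)\leq\beta$.
\end{Lemma}

\begin{proof}
Let $L>1$ and $\theta_j:=L^{1-2^j}$. For $w:\mathcal F\to[0,\infty)$ and a
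residue class $T$, put $W(T):=\sum_{C\in\mathcal F,\,C\subset T}w(C)$. Choose
$w$ which maximizes $W(\Z)$ subject to
\[
W(T)\leq\theta_j\dens(T)\quad\text{for all $j\geq0$ and all classes $T$ of rank }j.
\]
Only finitely many of these constraints are non-trivial, and they define a
compact set. Call $T$ {\em tight} if equality holds. By maximality, every member
of $\mathcal F$ is contained in a tight class.

Let $T$ be tight, of rank $j\leq k$, and put
\[
g:=\frac1{\theta_j}\sum_{C\in\mathcal F,\,C\subset T}\frac{w(C)}{\dens(C)}\one_C.
\]
Then $g$ vanishes outside $T$, $\E g=\dens(T)$ and
$\E(g\one_U)\leq\lambda\dens(T)$. By \eqref{gcd},
\[
\E g^2=\theta_j^{-2}\sum_{C,C'}\frac{w(C)w(C')}{\dens(T')},
\]
where the sum is over intersecting pairs inside $T$, and $T'\subset T$ is the
smallest class containing $C$ and $C'$. The pairs with $T'=T$ contribute at most
$\theta_j^{-2}W(T)^2/\dens(T)=\dens(T)$. For a given $C$ there are at most $2^k$
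other classes $T'$, and each has $W(T')\leq\theta_{j+1}\dens(T')$. So the
remaining pairs contribute at most
$\theta_j^{-2}W(T)2^k\theta_{j+1}=2^kL^{-2^j}\dens(T)$. It follows that
$\E(g-\one_T)^2\leq2^kL^{-2^j}\dens(T)$. On $T$ we have $1\leq2g+4(g-1)^2$,
whence
\[
\dens(U\cap T)\leq\big(2\lambda+2^{k+2}L^{-2^j}\big)\dens(T).
\]
The sum of $\dens(T)=W(T)/\theta_j$ over the tight classes of rank $j$ is at
most $2^kW(\Z)/\theta_j\leq2^kL^{2^j-1}$. Summing over $j\leq k$, we obtain
\[
\dens\Big(U\cap\bigcup\mathcal F\Big)\leq
(k+1)\Big(2^{k+1}L^{2^k}\lambda+\frac{2^{2k+2}}{L}\Big).
\]
It remains to take $L$ large and then $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that $\Omega(n)\leq k$ for all moduli. Fix $\beta>0$ and take $\lambda$
from Lemma~\ref{l:min}. Fix $X$, let $U:=\Z\setminus K_X$, and let $Q$ be a
period of $U$. Put $\eta:=\dens(U)-\delta(R)$, so that
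$\dens(U\cap K_x)\leq\eta$ for all $x$. Let $\mathcal F$ consist of all classes
$C$ of rank at most $k$, with modulus dividing $Q$, for which
$\dens(U\cap C)\leq\lambda\dens(C)$.

For $x\in\N$, put
\[
V:=\big([1,x]\cap U\cap K_x\big)\setminus\bigcup\mathcal F,\qquad v:=|V|/x.
\]
For each $m\in V$ choose a modulus $n_m\leq x$ with
$C_m:=m+n_m\Z\subset K_x$. By the Chinese Remainder Theorem, $U$ has the same
relative density in $C_m$ as in $m+(n_m,Q)\Z$. The latter class is not in
$\mathcal F$, so this relative density exceeds $\lambda$. Therefore the function
\[
g:=\frac1x\sum_{m\in V}n_m\one_{C_m},
\]
which vanishes outside $K_x$, satisfies $\E(g\one_U)\geq\lambda v$. On the other
hand, by \eqref{gcd},
\[
\E g^2\leq\frac1{x^2}\sum_{m\in V}\sum_{d\mid n_m}
d\,\big|\{1\leq m'\leq x:\ m'\equiv m\ (\mathrm{mod}\ d)\}\big|\leq2^{k+1}v,
\]
because $d\leq x$. The Cauchy--Schwarz inequality gives
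$\lambda^2v^2\leq2^{k+1}v\eta$, that is, $v\leq2^{k+1}\eta/\lambda^2$.

Every integer of $[1,x]\setminus K_x$ is a survivor. By Lemma~\ref{l:min}, the
lower density of $S(R)$ is thus at least
\[
\dens(U)-\beta-2^{k+1}\eta/\lambda^2.
\]
Let $X\to\infty$, so that $\eta\to0$, and then let $\beta\to0$.
\end{proof}

\section{A fundamental lemma for arbitrary sieves (proof of Theorems~C and~D)}
\label{s:C}

Fix $X\geq3$ and put
\[
\rho:=\frac1{21\log X},\qquad
Q:=\operatorname{lcm}(1,\ldots,\lfloor X\rfloor)=\prod_{p\leq X}p^{e_p}.
\]
We work with functions on $\Z/Q\Z$. Such a function is {\em admissible} if it is
the indicator of a union of residue classes with moduli at most $X$. Let
$q(\chi)$ be the order of an additive character $\chi$ of $\Z/Q\Z$. For $D>0$,
put
\[
f^{>D}:=\sum_{q(\chi)>D}\widehat f(\chi)\chi.
\]
This function is real if $f$ is.

\begin{Lemma}\label{l:tail}
If $f$ is admissible, then $\sum_\chi|\widehat f(\chi)|^2q(\chi)^\rho\leq2$. In
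particular, $\|f^{>D}\|_2^2\leq2D^{-\rho}$ for every $D>0$.
\end{Lemma}

\begin{proof}
We pull $f$ back to a Boolean cube by a random map; this is a variant of the
symmetrization in \cite[Chapter~10]{OD}. Let
$V:=\{(p,j):p\leq X,\ 0\leq j<e_p\}$. For each prime $p\leq X$ and each binary
word $s$ of length between $1$ and $e_p$, choose a digit
$\xi_p(s)\in\{0,\ldots,p-1\}$, uniformly and independently. Define
$y:\{0,1\}^V\to\Z/Q\Z$ by
\[
y(z)\equiv\sum_{0\leq j<e_p}\xi_p(z_{p,0}\ldots z_{p,j})\,p^j\pmod{p^{e_p}}
\quad\text{for all }p\leq X,
\]
and put $F:=f\circ y$.

The value $y(z)\bmod n$ depends only on the coordinates $(p,j)$ with $j<v_p(n)$.
So $F$ is the indicator of a union of subcubes, each of which fixes such a set
of coordinates for some $n\leq X$. Give the coordinate $(p,j)$ the weight
$2(p^\rho-1)$. The weight of each of these sets is
\[
2\sum_pv_p(n)(p^\rho-1)\leq2(n^\rho-1)\leq2(e^{1/21}-1)<\frac1{10}.
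\]
By Lemma~\ref{l:cube}, for every choice of the digits,
\begin{equation}\label{boolean}
\sum_{S\subset V}\widehat F(S)^2\prod_{(p,j)\in S}(2p^\rho-1)\leq2.
\end{equation}

Let $z\in\{0,1\}^V$ be uniform, and obtain $z'$ by flipping each coordinate
$(p,j)$ of $z$ independently with probability $\eta_p\in[0,1]$. We compute the
expectation of $F(z)F(z')$ in two ways. For fixed digits, it equals
$\sum_S\widehat F(S)^2\prod_{(p,j)\in S}(1-2\eta_p)$.

Now fix $z,z'$ instead. Let $j_p$ be the least $j$ with $z_{p,j}\neq z'_{p,j}$,
or $e_p$ if there is none, and put $\ell:=\prod_pp^{j_p}$. Then $(y(z),y(z'))$
is uniform on the pairs of residues congruent modulo $\ell$. So the average of
$F(z)F(z')$ over the digits is $\sum_{q(\chi)\mid\ell}|\widehat f(\chi)|^2$. For
$q\mid Q$, the event $q\mid\ell$ has probability $\prod_p(1-\eta_p)^{v_p(q)}$.
Writing $\E_\xi$ for the average over the digits, we conclude that
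\[
\E_\xi\sum_{S\subset V}\widehat F(S)^2\prod_{(p,j)\in S}(1-2\eta_p)
=\sum_\chi|\widehat f(\chi)|^2\prod_p(1-\eta_p)^{v_p(q(\chi))}.
\]
Both sides are polynomials in the $\eta_p$, so the identity holds for all real
$\eta_p$. Substitute $\eta_p=1-p^\rho$ and use \eqref{boolean}.
\end{proof}

\begin{Lemma}\label{l:cond}
Let $f$ be admissible, and let $C$ be a residue class modulo $n$, where
$n\mid Q$ and $n\leq X^3$. Then, for every $D>0$,
\[
\E\big(\one_C\,|f^{>D}|^2\big)\leq\frac{3\tau(n)^4}{n}D^{-\rho}.
\]
\end{Lemma}

\begin{proof}
Let $C=a+n\Z$. For a function $g$, put $(Pg)(m):=g(a+nm)$. Then
$\E(\one_C|g|^2)=\|Pg\|_2^2/n$. If $g$ is admissible, then so are $Pg$ and all
translates of $g$.

For $d\mid n$, let
\[
f_d:=\sum_{(q(\chi),n)=d}\widehat f(\chi)\chi.
\]
The function $P\chi$ is a constant multiple of a character of order
$q(\chi)/(q(\chi),n)$. Hence
\begin{equation}\label{split}
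P(f^{>D})=\sum_{d\mid n}(Pf_d)^{>D/d}.
\end{equation}

For $j\geq0$, the characters with $v_p(q(\chi))\leq j$ form a subgroup. So the
Fourier multiplier given by this condition is an average of translations. For
each $p\mid n$, the condition $v_p((q(\chi),n))=v_p(d)$ gives either such a
multiplier or a difference of two of them. Taking the product over $p\mid n$, we
see that $f_d$ is a linear combination of translates of $f$, with coefficients
whose absolute values add up to at most $\prod_{p\mid n}2\leq\tau(n)$. By
Lemma~\ref{l:tail} and the triangle inequality,
\[
\|(Pf_d)^{>D/d}\|_2\leq\tau(n)\sqrt2\,(D/n)^{-\rho/2}.
\]
Insert this into \eqref{split} and note that $2n^\rho\leq2e^{1/7}<3$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
We may assume that $u\geq36$. Put $D:=X^{u/12}$. List the classes which make up
$K_X$ as $C_1,\ldots,C_s$. Let $f_i$ be the indicator of
$C_1\cup\ldots\cup C_i$, with $f_0=0$ and $f:=f_s$. Then
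\[
f_i=\sum_{j\leq i}\one_{C_j}(1-f_{j-1}).
\]
For $0\leq i\leq s$, define the real functions
\[
h_i:=\sum_{j\leq i}\one_{C_j}f_{j-1}^{>D},\qquad
g_i:=f_i+h_i=\sum_{j\leq i}\one_{C_j}\big(1-f_{j-1}+f_{j-1}^{>D}\big).
\]
Only characters of order at most $XD$ occur in $g_i$. Since $h_i$ vanishes
wherever $f_i$ does, we have $(1-g_i)^2=1-f_i+h_i^2$. Therefore
\begin{align*}
f^-&:=1-(1-g_s)^2=f-h_s^2,\\
f^+&:=\sum_{i\leq s}\one_{C_i}(1-g_{i-1})^2=f+\sum_{i\leq s}\one_{C_i}h_{i-1}^2.
\end{align*}
Thus $f^-\leq f\leq f^+$, and only characters of order at most $B:=X^3D^2$ occur
in $f^\pm$.

Since $h_s$ vanishes outside $\bigcup_iC_i$, both $f-f^-$ and $f^+-f$ are at
most
\[
\sum_{i,j,k\leq s}\one_{C_i\cap C_j\cap C_k}\,|f_{j-1}^{>D}|\,|f_{k-1}^{>D}|.
\]
A non-empty set $C_i\cap C_j\cap C_k$ is a class modulo some $n\leq X^3$
dividing $Q$. Each $n$ arises from at most $M^3\tau(n)^3$ triples. By the
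Cauchy--Schwarz inequality and Lemma~\ref{l:cond},
\[
\|f^\pm-f\|_1\leq\Delta:=3M^3D^{-\rho}\sum_{n\leq X^3}\frac{\tau(n)^7}{n}
\ll M^3(\log X)^{128}e^{-u/252}.
\]

If $\Delta>1$, there is nothing to prove. Otherwise all Fourier coefficients of
$f^\pm$ have absolute value at most $2$. There are at most $B^2$ characters of
order at most $B$, and the sum of a non-trivial one over $I$ has absolute value
at most $B$. Hence
\[
\Big|\frac1{|I|}\sum_{m\in I}f^\pm(m)-\E f^\pm\Big|\leq\frac{2B^3}{X^u}
=2X^{9-u/2}\leq2e^{-u/4}.
\]
So the average of $f$ over $I$ differs from $\E f=\dens(K_X)$ by at most
$\Delta+2e^{-u/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Only lower bounds for the densities are needed. Let $x$ be a large integer. For
(i) and (ii), define $X$ by $x=X^{33000\log\log X}$ and take $M=1$. For (iii),
define $X$ by $x=X^{800\log X}$ and take $M=X$. Since $33000/252>128$ and
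$800/252>3$, Theorem~D gives in each case
\begin{equation}\label{main}
\big|\{1,\ldots,x\}\setminus K_X\big|=(\delta(R)+o(1))\,x.
\end{equation}

In (ii) and (iii) we have $t(n)>x$ for all $n>X$. So the set in \eqref{main} is
contained in $S_t(R)$, which proves both parts.

In (i), the number of $n_i\leq y$ is $o\big(y/(\log y\log\log\log y)\big)$. Also
$\log\log x-\log\log X=\log\log\log X+O(1)$. By partial summation,
\[
\sum_{X<n_i\leq x}\frac1{n_i}
=o\Big(1+\frac{\log\log x-\log\log X}{\log\log\log X}\Big)=o(1).
\]
Thus the moduli in $(X,x]$ remove only $o(x)$ of the integers counted in
\eqref{main}.
\end{proof}

\begin{Remark}\label{r:left}
By \eqref{main}, the only obstacle to a positive answer in Problem~25 comes from
the integers up to $x$ which are removed by moduli in
$(x^{1/(33000\log\log x)},x]$ and by no smaller ones. Outside the cases covered
by Theorem~B and Theorem~C(i), we do not control these integers. We also do not
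claim that the delays in Theorem~C are optimal.
\end{Remark}

\appendix
\section{The spectrum of a union of subcubes}\label{app}

For a finite set $V$, a real function $F$ on $\{0,1\}^V$ and $S\subset V$, put
\[
\widehat F(S):=2^{-|V|}\sum_zF(z)(-1)^{\sum_{i\in S}z_i}.
\]
The lemma below is a weighted form of the estimate which Linial, Mansour and
Nisan \cite{LMN} deduced from H\aa stad's switching lemma \cite{Ha}. Its proof
uses Razborov's encoding \cite{Ra95}.

\begin{Lemma}\label{l:cube}
Let $w_i\geq0$ for $i\in V$. Let $F$ be the indicator of a union of subcubes of
$\{0,1\}^V$, each of which fixes a set of coordinates of total weight at most
$1/10$. Then
\[
\sum_{S\subset V}\widehat F(S)^2\prod_{i\in S}(1+w_i)\leq2.
\]
\end{Lemma}

\begin{proof}
For $T\subset V$ and $z\in\{0,1\}^{V\setminus T}$, let
\[
c(T,z):=2^{-|T|}\sum_{\pi\in\{0,1\}^T}(-1)^{\sum_i\pi_i}F(z,\pi).
\]
Then $|c(T,z)|\leq1$. By Parseval's identity, the average of $c(T,z)^2$ over $z$
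is $\sum_{S\supset T}\widehat F(S)^2$. Expanding the product in the statement,
we see that the sum to be estimated is at most
\begin{equation}\label{pairs}
2^{-|V|}\sum_{(T,z):\ c(T,z)\neq0}\ \prod_{i\in T}2w_i.
\end{equation}

Fix an ordering of the subcubes. To a pair with $c(T,z)\neq0$ we attach a
partition of $T$ into non-empty sets $T_1,\ldots,T_r$ and assignments
$\pi_j,\alpha_j\in\{0,1\}^{T_j}$. Suppose that they have been defined for the
indices less than $j$, and that
\[
T':=T\setminus(T_1\cup\ldots\cup T_{j-1}),\qquad z':=(z,\pi_1,\ldots,\pi_{j-1})
\]
satisfy $c(T',z')\neq0$. If $T'=\emptyset$, we stop. Otherwise $F(z',\cdot)$ is
not constant, so some subcube is consistent with $z'$. Let $B_j$ be the first
one, and let $T_j$ be the set of coordinates in $T'$ which $B_j$ fixes. This set
is non-empty, since otherwise $F(z',\cdot)\equiv1$. Let $\alpha_j$ be the values
which $B_j$ prescribes on $T_j$. As $c(T',z')$ is a signed average of the
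numbers $c(T'\setminus T_j,(z',\pi_j))$, we can choose $\pi_j$ for which this
number is non-zero, and continue.

Put $z^*:=(z,\alpha_1,\ldots,\alpha_r)\in\{0,1\}^V$. The pair $(T,z)$ is
determined by the code
\[
\big(z^*,(T_1,\pi_1),\ldots,(T_r,\pi_r)\big).
\]
Moreover, $B_j$ is the first subcube which contains
$(z,\pi_1,\ldots,\pi_{j-1},\alpha_j,\ldots,\alpha_r)$. So $B_j$ is determined by
$z^*$ and the first $j-1$ pairs of the code. Given these, $T_j$ is a non-empty
subset of the coordinates fixed by $B_j$. Hence the sum of
$\prod_{i\in T_j}2w_i$ over all possible $(T_j,\pi_j)$ is at most
\[
\prod_{i\text{ fixed by }B_j}(1+4w_i)-1\leq e^{2/5}-1<\frac12.
\]
Summing over the $2^{|V|}$ points $z^*$ and over $r\geq0$, we find that
\eqref{pairs} is at most $\sum_{r\geq0}2^{-r}=2$.
\end{proof}

\end{document}
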